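\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,enumerate,a4,latexsym,parskip}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\NS}{\mathop{\rm NS}\nolimits}
\newcommand{\Gal}{\mathop{\rm Gal}\nolimits}
\newcommand{\rk}{\mathop{\rm rk}\nolimits}
\newcommand{\qed}{\hfill\ensuremath{\Box}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{The largest singular K3 surfaces over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By work of Elkies and Sch\"utt, a K3 surface with Picard rank 20 over $\Q$ has a primitive transcendental lattice of class number one. We allow an arbitrary Galois action on the N\'eron-Severi group and find the optimal bounds. The transcendental lattice of a singular K3 surface over $\Q$ has degree of primitivity at most $114114$, and we determine exactly which primes can divide this degree. The discriminant has absolute value at most $3\cdot120120^2$, with the possible exception of one CM-field (none under GRH). Both bounds are attained. The proof uses complex multiplication, Galois descent and nilpotent groups of lattice isometries.
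\end{abstract}

\section{Introduction}

A complex K3 surface $X$ is \emph{singular} if its N\'eron-Severi group has rank 20. Such a surface is determined by its transcendental lattice $T(X)$, an oriented even positive-definite lattice of rank two. Write $T(X)=T'(m)$, where $T'$ is primitive as an even lattice. The integer $m$ is the \emph{degree of primitivity}, and the discriminants $d,d'<0$ of the two lattices satisfy $d=m^2d'$. \v Safarevi\v c proved that only finitely many singular K3 surfaces have a model over $\Q$ \cite{Shafa}. We ask how large $m$ and $d$ can be for these surfaces.

The lattice $T'$ is essentially under control. If $X$ has a model over $\Q$, then the class group $Cl(d')$ is two-torsion \cite{S-fields}, \cite{Shimada}. There are 101 known discriminants with this property, and they include all those with $|d'|\leq7392$. By Weinberger \cite{Wb}, any others belong to one single imaginary quadratic field, and there are none under GRH.

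This condition says nothing about $m$. The main theorem of Sch\"utt's paper \cite{S-20}, first obtained by Elkies, settles the case where $\NS(X)$ is generated by divisors over $\Q$. Then $m=1$ and $d$ has class number one, so $|d|\leq163$. In general, \cite[Theorem~2]{S-20} places the ring class field $H(d)$ inside $L(\sqrt d)$ for every field of definition $L$ of $\NS(X)$. Hulek and Sch\"utt showed that $L=H(d)$ is always possible \cite{HS}, and Valloni extended these results to K3 surfaces with CM by a maximal order \cite{V}. For surfaces over $\Q$, this bounds $m$ and $d$ through the orders of the finite subgroups of $GL_{20}(\Z)$.

On the side of examples, Elkies and Sch\"utt realised all 65 known CM-fields \cite{ES}. The difficulty of the imprimitive case is illustrated in \cite{S-fields} by a surface of Beukers and Montanus with $m=30$, and \cite{S-20} mentions class numbers $h(d)=16$ and $24$. The actual limits turn out to be much larger. We determine them without any assumption on the Galois action:

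\begin{Theorem}\label{thm}
\begin{enumerate}[(i)]
\item Every singular K3 surface over $\Q$ has degree of primitivity
\[
m\leq114114=2\cdot3\cdot7\cdot11\cdot13\cdot19.
\]
The surface with transcendental lattice $114114\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ has a model over $\Q$.
\item A prime $p$ divides the degree of primitivity of some singular K3 surface over $\Q$ if and only if $p\leq113$ and $p\neq71,73,89$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:2}
Let $X$ be a singular K3 surface over $\Q$ such that $d'$ is one of the 101 known discriminants. Then
\[
|d|\leq3\cdot120120^2=43\,286\,443\,200.
\]
The surface with transcendental lattice $15015\left(\begin{smallmatrix}6&0\\0&32\end{smallmatrix}\right)$ has a model over $\Q$ and attains this bound.
\end{Theorem}

Theorem~\ref{thm} is unconditional. The hypothesis of Theorem~\ref{thm:2} only excludes Weinberger's hypothetical field. The two extremal surfaces have class numbers $h(d)=46656$ and $62208$.

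Both directions of the proof concern the Galois action on the discriminant group of $\NS(X)$, which is prescribed by complex multiplication. A model over $\Q$ exists once this action lifts to $\NS(X)$ with finite image. Conversely, a model yields a nilpotent group of isometries of $\NS(X)$. We show that each prime divisor of $d$ takes up its own part of this representation, and these parts have to fit into dimension 20. Descent through the Torelli theorem and complex multiplication was used before by Taelman \cite[Theorem~4.1]{T} and Valloni \cite{V}, over extensions of the CM-field. Our lattices are built with Nikulin's gluing theory \cite{N} from ideal lattices, in the manner of Bayer-Fluckiger \cite{B} and McMullen \cite{M}.

Section~\ref{s:sing} fixes notation, and section~\ref{s:descent} contains the descent criterion. The two extremal surfaces are constructed in section~\ref{s:Ex}. Section~\ref{s:groups} sets up the tools for the upper bounds, which are proved in sections~\ref{s:weights} to~\ref{s:border}. The last section deals with Theorem~\ref{thm}~(ii).

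\section{Singular K3 surfaces}
\label{s:sing}

Let $X$ be a singular K3 surface over $\bar\Q$. We write $S=\NS(X)$, $T=T(X)$ and $K=\Q(\sqrt d)$. We refer to \cite{SI} for the classification by $T$, and to \cite{H} for the Torelli theorem and the ample cone. A hat denotes the tensor product with $\hat\Z$.

Let $\OO\subset K$ be the order of discriminant $d'$. Then $T$ is an invertible $\OO$-module, and $\mu=\OO^\times$ is its group of Hodge isometries. The discriminant groups of $S$ and $T$ are identified, with opposite forms:
\[
A=S^\vee/S=T^\vee/T\cong\OO/\sqrt d\,\OO,\qquad A=\bigoplus\nolimits_pA_p.
\]
The isometries of $\hat T$ of determinant $1$ form the group
\[
\UU=\prod\nolimits_p\UU_p,\qquad \UU_p=\{u\in\OO_p;\ u\bar u=1\},\qquad\OO_p=\OO\otimes\Z_p.
\]
Let $\Delta$ be the group of isometries of $\hat T$ of determinant $\pm1$. Every $c\in\Delta\setminus\UU$ is an involution which acts on $\UU$ by inversion.

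The words split and inert will only be used for primes $p\nmid d'$. Reduction modulo a prime of $\OO$ above $p$ defines a character of $\UU_p$ with pro-$p$ kernel. We lift it to a complex character $\psi_p$ of the same order $n_p$. Thus $n_p=p-1$ if $p$ splits, $n_p=p+1$ if $p$ is inert, $n_p=2$ for odd $p\mid d'$, and $n_2=1$ for even $d'$.

\begin{Theorem}[Rizov {\cite{R}}, cf.~{\cite[Corollary~4.4]{MP}}]\label{Thm:CM}
Let $\sigma\in\Gal(\bar\Q/K)$ correspond to the finite id\`ele $a$ of $K$ under the suitably normalised Artin map. Then the natural map $\hat T(X)\to\hat T(X^\sigma)$ inside $H^2_{\acute et}(\,\cdot\,,\hat\Z(1))$ is multiplication by $a/\bar a$, followed by a rational Hodge isometry.
\end{Theorem}

Let $\mathcal G$ be the automorphism group of $X$ as a scheme over $\Q$. It acts on $H^2_{\acute et}(X,\hat\Z(1))$ and preserves $S$, the ample cone and $\hat T$.

\begin{Lemma}\label{Lem:tau}
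Assume that $Cl(d')$ is two-torsion. Then $\mathcal G$ surjects onto $\Gal(\bar\Q/\Q)$, and its action on $\hat T$ induces a continuous homomorphism
\[
\bar\tau:\Gal(\bar\Q/\Q)\to\Delta/\mu
\]
which maps $\Gal(\bar\Q/K)$ onto $\UU/\mu$.
\end{Lemma}

\emph{Proof:} Each $T(X^\sigma)$ lies in the genus of $T$, which consists of one oriented class. Hence $X^\sigma\cong X$, and $\mathcal G$ surjects. By Theorem~\ref{Thm:CM}, an element of $\mathcal G$ above $\sigma\in\Gal(\bar\Q/K)$ acts on $\hat T$ as $\gamma a/\bar a\in\UU$ for some $\gamma\in K$ of norm one. An element above complex conjugation acts on $T$ with determinant $-1$. The kernel $\mathrm{Aut}(X)$ acts through $\mu$. This defines $\bar\tau$, which is continuous because $X$ has a model over a number field. By Hilbert's Theorem~90, every element of $\UU$ has the shape $a/\bar a$. For such an $a$ we have $\gamma\in K\cap\UU=\mu$. \qed

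\section{Descent to $\Q$}
\label{s:descent}

Let $\UU'$ be an open complement of $\mu$ in $\UU$, and let $c\in\Delta\setminus\UU$. Then $\Delta'=\UU'\cup\UU'c$ maps isomorphically onto $\Delta/\mu$.

\begin{Proposition}\label{Prop:descent}
Assume that $Cl(d')$ is two-torsion. Let $S'$ be an even lattice of signature $(1,19)$ with a continuous action of $\Delta'$. If the discriminant forms of $S'$ and $T(-1)$ are $\Delta'$-equivariantly isometric, then $X$ has a model over $\Q$.
\end{Proposition}

\emph{Proof:} Gluing $S'$ to $T$ gives the K3 lattice. By the surjectivity of the period map and the classification of singular K3 surfaces, we may identify it with $H^2(X,\Z)$, so that $S'=S$. Now $\bar\tau$ lifts to $\tau:\Gal(\bar\Q/\Q)\to\Delta'$. We obtain a continuous representation $\varrho:\Gal(\bar\Q/\Q)\to O(S)$ which agrees with $\tau$ on $A$.

After twisting $\varrho$ and $\tau$ by the same quadratic character, $\varrho$ takes values in the stabiliser $O^+(S)$ of the positive cone. This group is the semidirect product of the Weyl group, which is normal and acts trivially on $A$, and the stabiliser of the ample cone. We compose $\varrho$ with the projection to the latter. Then $(\varrho,\tau)$ defines an action on $H^2_{\acute et}(X,\hat\Z(1))$ which preserves the ample cone.

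Let $f\in\mathcal G$ lie above $\sigma$. The actions of $f$ and $(\varrho(\sigma),\tau(\sigma))$ differ by an isometry which preserves $S$ and the ample cone and acts on $\hat T$ through $\mu$. This is a Hodge isometry of $H^2(X,\Z)$, so it comes from a unique automorphism of $X$. Hence exactly one $f_\sigma\in\mathcal G$ above $\sigma$ induces $(\varrho(\sigma),\tau(\sigma))$, and $\sigma\mapsto f_\sigma$ is a homomorphism.

Any model of $X$ over a number field gives another lift $\sigma\mapsto f'_\sigma$ on an open subgroup. On a smaller open subgroup, both $f_\sigma$ and $f'_\sigma$ act trivially on $S$ and on $T/3T$. Since $\mu$ acts faithfully on $T/3T$, they coincide there. Thus the $f_\sigma$ form a descent datum, which is effective because $X$ is projective. \qed

For odd $d$, Kneser's neighbour construction lets us work with odd lattices.

\begin{Lemma}\label{Lem:odd}
Let $d$ be odd. In Proposition~\ref{Prop:descent}, one may replace $S'$ by an integral lattice $L$ of signature $(1,18)$, using bilinear discriminant forms.
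\end{Lemma}

\emph{Proof:} Gluing $L'=L\oplus\langle-1\rangle$ to $T$ gives the odd unimodular lattice of signature $(3,19)$. Its even sublattice has exactly two even overlattices of index two, and the reflection in $\langle-1\rangle$ interchanges them. The same holds for $L'$, since $T\otimes\Z_2$ is even and unimodular. Let $S'$ be one of the two overlattices for $L'$. For $g\in O(L)$, exactly one of $(g,\pm1)$ preserves $S'$. This defines a homomorphism $O(L)\to O(S')$ compatible with the discriminant groups. \qed

\section{Singular K3 surfaces over $\Q$: Examples}
\label{s:Ex}

Let $U$ be the hyperbolic plane, $\Lambda=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ the hexagonal lattice, and $D_e$ the dihedral group of order $2e$. If $p\,\|\,m$ and $p\nmid2d'$, then $A_p$ is a plane over $\F_p$ with orthogonal group $D_{n_p}$. It is hyperbolic for split $p$ and anisotropic for inert $p$. The next lemma realises such planes.

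\begin{Lemma}\label{Lem:M}
For each entry of the table there is a negative-definite integral $D_e$-lattice $M_p$ of the given rank with discriminant group $\F_p^2\oplus\Z/\ell$. The plane $\F_p^2$ is hyperbolic if $p\equiv1$ and anisotropic if $p\equiv-1$ mod $e$, and $D_e$ acts faithfully on it. The lattice is even unless $e$ is a power of two.
\end{Lemma}
\[
\begin{array}{c|ccccccccc}
p&11&13&17,19&23&29,31&37&41,43&47&53,107,109\\\hline
e&12&12&18&8&10&36&14&16&54\\
\text{rank}&4&6&6&4&4&18&6&8&18\\
\ell&1&3&3&1&5&3&7&1&3\\\hline\hline
p&59&61&67&79&83&97&101,103&113\\\hline
e&20&20&22&26&28&32&34&38\\
\text{rank}&12&8&10&12&12&16&16&18\\
\ell&5&1&11&13&1&1&17&19
\end{array}
\]

\emph{Proof:} Let $\zeta$ be a primitive $e$-th root of unity, $E=\Q(\zeta)$, and $F$ the real subfield with different $\mathfrak D$. Let $\mathfrak a$ be an ideal of $F$ such that $\mathfrak a\mathfrak D^{-1}$ has a totally positive generator $\lambda$. Let $M(e,\mathfrak a)$ denote $\Z[\zeta]$ with the form $-\mathrm{Tr}_{E/\Q}(\lambda x\bar y)$. This is an even lattice with discriminant group $\Z[\zeta]/(\zeta-\zeta^{-1})\mathfrak a$. The group $D_e$ acts through $\zeta$ and complex conjugation. A prime $\p\mid p$ of $F$ has degree one, so a factor $\p$ of $\mathfrak a$ contributes the required plane.

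The field $E$ has class number one \cite{MM}, so it contains the narrow Hilbert class field of $F$. If $e/2$ is a prime power, then $E/F$ ramifies at a finite prime, and $\lambda$ always exists. For odd $e/2$ we take $M_p=M(e,\p)$. If $e$ is a power of two, we take $M_p=M(e,\p\q^{-1})$ for the prime $\q\mid2$ of $F$. This lattice is still integral, since $\q\Z[\zeta]=(\zeta-\zeta^{-1})$.

For $e=12,20,28,36$, the element $\zeta-\zeta^{-1}$ is a unit and $E$ is the narrow Hilbert class field. The derivative of the minimal polynomial of $\zeta+\zeta^{-1}$ gives a generator of $\mathfrak D$ with $\varphi(e)/4$ negative conjugates. Hence $\lambda$ exists if and only if $\mathfrak a$ has Artin symbol $(-1)^{\varphi(e)/4}$ in $E/F$. For $p=11,61,83$ we can thus take $M_p=M(e,\p)$.

For $p=13,37,59$, the prime $\q\mid2$ is inert in $E/F$, so $M(e,\p\q)$ exists. Its discriminant group and that of $M(e/2,(2))$ have the same finite field as 2-primary part. Both quadratic forms on this field have the shape $\mathrm{Tr}(ax\bar x)$ with $a=\bar a$. Every such $a$ is the square of a conjugation-invariant element, so the two forms are equivariantly isometric. Gluing along them gives $M_p$. \qed

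In the examples, $[L_1,L_2]$ denotes the overlattice of $L_1\oplus L_2$ obtained by gluing along $\Z/3$. We use the following facts about the group $O(\Lambda)=D_6$.
\begin{itemize}
\item For $3\nmid a$, the 3-part of the discriminant group of $\Lambda(-a)$ has a generator of square $-2a/3$. Thus $\Lambda(-2)$ glues to $\Lambda(-7)$.
\item For $p=5,7$, the group $O(\Lambda)$ maps isomorphically onto the orthogonal group of the $p$-part for $\Lambda(-p)$. For $\Lambda(-2)$, it maps isomorphically onto $O(\F_4)\times O(\Z/3)$.
\item On the discriminant group of $\Lambda(-3)$, it acts faithfully and has the same image as $O(\Lambda\otimes\Z_3)$. Indeed, every element of norm one in $\Z_3[\sqrt{-3}]$ is congruent to a root of unity modulo $3\sqrt{-3}$.
\end{itemize}

\begin{Example}\label{Ex:m}\rm
Let $T=\Lambda(114114)$. Take $\UU'=\ker\psi_3\cap\ker\psi_{13}^4$. For any choice of $c$, the group $\Delta'$ acts on $A_{13}$ through a subgroup $D_4\subset D_{12}$. Consider
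\[
L=\Lambda(-3)\oplus[\Lambda(-2),\Lambda(-7)]\oplus M_{11}\oplus\langle-13\rangle^2\oplus[M_{19},\langle3\rangle].
\]
By Milgram's formula, $M_{19}$ has the same form on $\Z/3$ as $E_6(-1)$, so the last gluing is possible. The lattice $L$ has signature $(1,18)$ and the discriminant form of $T(-1)$. At 3 this uses $m/3\equiv1$ mod 3.

We choose $c$ so that the above $D_4$ is the image of $O(\langle-13\rangle^2)$. Then the action of $\Delta'$ on each $A_p$ lifts to the corresponding summand. On the glue groups of $\Lambda(-2)$ and $\langle3\rangle$, we let $\Delta'$ act by the sign which their partners prescribe. By Lemma~\ref{Lem:odd}, $X$ has a model over $\Q$.
\end{Example}

\begin{Example}\label{Ex:d}\rm
Let $T=15015\left(\begin{smallmatrix}6&0\\0&32\end{smallmatrix}\right)$, so that $d'=-192$. Take $\UU'=\ker\psi_3$ and any $c$.

We start with the prime 2. An element $x+y\sqrt{-48}\in\UU_2$ acts on $A_2=\Z/2\oplus\Z/32$ through $x$ mod 32 and $y$ mod 2. The possible pairs are $(\pm1,0)$ and $(\pm9,1)$. The reflection in the first basis vector acts trivially on $A_2$. Hence the image $I$ of $O(T\otimes\Z_2)$ in $O(A_2)$ has order four.

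Let $T_1=\left(\begin{smallmatrix}8&4\\4&26\end{smallmatrix}\right)$. Since $13\equiv45045$ mod 8, we have $T_1\otimes\Z_2\cong T\otimes\Z_2$. Put $N=U\oplus T_1(-1)$, with standard bases $f_1,f_2$ and $v_1,v_2$ of the summands. Its discriminant group is $A_2\oplus\Z/3$. The vector
\[
r=3f_1+15f_2-v_1+2v_2
\]
satisfies $r^2=-6$, $r.v_1=0$ and $r.N\subset3\Z$. So the reflections in $r$ and $v_1$ preserve $N$ and commute. The first acts trivially on $A_2$ and as $-1$ on $\Z/3$. The second, say $\iota$, acts trivially on $\Z/3$. It differs from $\pm1$ on $A_2$, since $(\iota-1)A_2$ has order four. Together with $-1$, the two reflections therefore generate a group which maps isomorphically onto $I\times O(\Z/3)$. Now let
\[
S'=\Lambda(-3)\oplus M_{11}\oplus[M_{13},\Lambda(-7)]\oplus[\Lambda(-5),N].
\]
The first gluing uses the sublattice $M(6,(2))=\Lambda(-2)$ of $M_{13}$. The second is possible because $(r/3)^2-10/3=-4$. The lattice $S'$ is even of signature $(1,19)$ and has the discriminant form of $T(-1)$; again $m/3\equiv1$ mod 3.

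The action of $\Delta'$ lifts as in Example~\ref{Ex:m}. The signs on the glue groups can be chosen freely in $N$ and in $\Lambda(-2)\subset M_{13}$, the latter because this sublattice is glued along a group of exponent two. By Proposition~\ref{Prop:descent}, $X$ has a model over $\Q$.
\end{Example}

\section{Nilpotent groups of isometries}
\label{s:groups}

Until the end of section~\ref{s:border}, $X$ has a model over $\Q$. Let $\Gamma\subset\UU$ be generated by $-1$ and the image of $\Gal(\bar\Q/K)$. By Lemma~\ref{Lem:tau}, $\Gamma\mu=\UU$. Hence $\Gamma=\UU$, or $d'=-4$ and $\Gamma$ has index two, or $d'=-3$ and $\Gamma$ has index three. In every case $\Gamma$ contains the element $-1$ of each single factor $\UU_p$, because this element is a cube, and a square if $d'=-4$.

Suppose that $\Gamma\neq\UU$, and let $\alpha$ be a character with kernel $\Gamma$. If $\alpha$ factors through one $\UU_s$, we call the prime $s$ \emph{special}. Otherwise we call $\Gamma$ \emph{mixed}; then it surjects onto every $\UU_p$.

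Let $e_p$ be the order of $\psi_p$ on $\Gamma$. We have $e_p=n_p$ unless $p$ is special and prime to $d'$. In that case $\alpha$ is a power of $\psi_p$ which is non-trivial on $\mu$, so
\begin{equation}\label{eq:e}
e_p=n_p/2,\;\;8\nmid n_p\quad(d'=-4),\qquad\quad e_p=n_p/3,\;\;9\nmid n_p\quad(d'=-3).
\end{equation}

The image of $\Gal(\bar\Q/K)$ in $O(S)$ generates a finite group together with $-1$. It preserves the line spanned by some ample class, and it has the same image in $O(A)$ as $\Gamma$. Let $G$ be a minimal subgroup with this image. Every maximal subgroup of $G$ contains the kernel of $G\to O(A)$, and is thus normal, as the image is abelian. Hence $G$ is \emph{nilpotent}. We write
\[
G=\prod\nolimits_\ell G_\ell=P\times Q,\qquad P=G_2,
\]
and $G^{(p)}$ for the product of the Sylow subgroups $G_\ell$ with $\ell\neq p$. Every pro-$\ell$ element of $\Gamma$ has a \emph{lift} in $G_\ell$, that is, an element with the same action on $A$. For $p\mid d$, we regard $\psi_p$ as a character of $G$.

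Let $V=S\otimes\Q$. For a product $H$ of Sylow subgroups, let $V[\psi_p|H]$ be the isotypic component of the $\Q[H]$-module $V$ belonging to $\psi_p$ and its Galois conjugates. Intersections of $\ell$-adic lattices with subspaces of $V$ are taken in $V\otimes\Q_\ell$.

\begin{Lemma}\label{Lem:split}
If $\ell\nmid|H|$, then $S\otimes\Z_\ell$ is the orthogonal sum of its intersections with the isotypic components for $H$. If $\ell\mid d$, the summand in $V[\psi_\ell|H]$ has discriminant group $A_\ell$. All other summands are unimodular.
\end{Lemma}

\emph{Proof:} The central idempotents of $\Q[H]$ are self-adjoint and $\ell$-integral, and $H$ acts on $A_\ell$ through the characters $\psi_\ell^{\pm1}$. \qed

We call the isotypic components for $P$ \emph{blocks}. For $p\mid d$ we put
\[
C_p=V[\psi_p|G^{(p)}],\qquad\text{and for odd }p,\qquad B_p=V[\psi_p|P]\supset C_p.
\]
A lift of $-1\in\UU_p$ acts as $-1$ on $B_p$ and trivially on all other $B_q$. Hence these blocks are distinct, and
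\[
V=R\oplus\bigoplus\nolimits_{p\mid d,\ p\text{ odd}}B_p,
\]
where $R$ is the sum of the remaining blocks. At an odd prime $\ell$, every block other than $B_\ell$ is unimodular.

We will combine this with a standard formula. If a rational quadratic space $W$ has an isometry $g$ with characteristic polynomial $f$ and $f(\pm1)\neq0$, then $g-g^{-1}$ is invertible and skew-adjoint, so
\begin{equation}\label{eq:det}
\det W\equiv f(1)f(-1)\quad\text{modulo squares.}
\end{equation}

The last tool deals with elements of $p$-power order. Let $v$ be the valuation at a place of $K$ above $p$, with $v(p)=1$, and let $\Phi_n$ denote the cyclotomic polynomials.

\begin{Lemma}\label{Lem:cyclic}
Let $u\in\UU_p$ satisfy $v(u-1)>v(2)$ and $v(\Phi_{p^i}(u))=1$ for all $i\geq1$. Assume that $j=v(\sqrt d)-v(u-1)$ is a non-negative integer. Let $g$ be an automorphism of $p$-power order of a $\Z_p$-lattice $M$, and $\pi:M\to A_p$ a surjection with $\pi g=u\pi$. Let $N\subset M$ be a sublattice with $(g-1)M\subset N$ and $2A_p\subset\pi(N)$.
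\begin{enumerate}[(i)]
\item We have $\rk(g-1)M\geq p^j-1$ and $\rk N\geq p^j$.
\item Suppose that $u\in1+2p\OO_p$ and $p^j(u-1)\OO_p=\sqrt d\,\OO_p$. Then $\rk N\geq2p^j$. For odd $p$, moreover, $\rk(g-1)M\geq2p^j-2$, and equality implies $A[p]\subset\pi(M^g)$.
\end{enumerate}
\end{Lemma}

If $u\in1+2p\OO_p$, then $\Phi_{p^i}(u)\in p\OO_p^\times$, so the first two conditions on $u$ hold automatically.

\emph{Proof:} Let $F$ be the product of the distinct factors $\Phi_{p^i}$, $i\geq1$, of the characteristic polynomial of $g$, and let $t$ be their number. Then $\rk(g-1)M\geq p^t-1$. Since $(u-1)F(u)$ kills $A_p$, we have $t\geq j$. If $t=j$, then $2F(u)$ does not kill $A_p$, so $0\neq F(g)N\subset N^g$. This proves (i).

In (ii), $u$ acts trivially on $A[p]\cong\F_p^2$. Each $\Z_p[x]/\Phi_{p^i}$, $i\geq0$, is a discrete valuation ring. So a $g$-stable sublattice which is killed by $\Phi_{p^i}(g)$, and whose image contains $A[p]$, has rank at least two over this ring.

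If $t=j$, this applies to $F(g)N$, and to $(g-1)(F/\Phi)(g)M$ for each irreducible factor $\Phi$ of $F$. All claims follow. If $t>j$, then $\rk(g-1)M\geq p^{j+1}-1$. This suffices unless $p=2$, $t=j+1$ and $g$ has characteristic polynomial $F$ on $N$. But then the image of $(F/\Phi)(g)N$ contains $2^{j+1}A_2\supset A[2]$, so $\Phi$ would occur twice. \qed

The upper bounds are now obtained as follows:
\begin{enumerate}[1.]
\item Each $p\mid d$ has an explicit weight, and the weights add up to at most 20 (Proposition~\ref{Prop:w}).
\item This inequality gives the claimed bounds outside a short list (Proposition~\ref{Prop:list}).
\item No case on the list occurs (section~\ref{s:border}).
\end{enumerate}

\section{The weight inequality}
\label{s:weights}

Let $p\mid d$, and let $k=k_p\geq0$ be the exponent of $p$ in $m$. For odd $p$ we define the weight $w_p$ by the first rule that applies:
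\begin{itemize}
\item[(W1)] If $p\geq5$, $p\nmid d'$, $k=1$ and $e_p>2$, then $w_p=\varphi(e_p)+\epsilon$. Here $\epsilon=1$ if $e_p/2$ is a power of an odd prime or $(p,e_p)=(13,12)$, and $\epsilon=0$ otherwise.
\item[(W2)] If $p\mid d'$, and $p\geq5$ or $d'\not\equiv-3$ mod 9, then $w_p=p^k$.
\item[(W3)] If $d'=-3$ and $p=3$ is special, then $w_3=1,2,3$ for $k=0,1,2$, and $w_3=2\cdot3^{k-2}$ for $k\geq3$.
\item[(W4)] Otherwise $w_p=1$ for $k=0$, and $w_p=2p^{k-1}$ for $k\geq1$.
\end{itemize}
The weight $w_2$ is given by the first applicable line of the following table.
\[
\begin{array}{l|ccccc}
k&0&1&2&3&\geq4\\\hline
e_2=3&0&1&3&6&2^{k-1}\\
32\mid d'&2&4&8&16&2^{k+1}\\
d'\equiv4\bmod16&0&2&4&8&2^k\\
d'\text{ even},\ \UU_2\subset\Gamma&1&2&4&8&2^k\\
\text{otherwise}&0&0&2&4&2^{k-1}
\end{array}
\]

\begin{Proposition}\label{Prop:w}
For a singular K3 surface over $\Q$,
\begin{equation}\label{eq:w}
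\sum\nolimits_{p\mid d}w_p\leq20.
\end{equation}
If $d'=-3$ and $\Gamma$ is mixed, then $w_p$ has to be lowered by one for those $p\in\{2,13\}$ with $k_p=1$.
\end{Proposition}

\emph{Proof:} We postpone the case where $d'=-3$ and $\Gamma$ is mixed. The pro-3 part of $\Gamma$ is then the product of its intersections with the $\UU_p$. Hence the non-trivial characters among the $\psi_p|G_3$ are pairwise non-conjugate.

The primes 2 and 13 can use space inside the blocks of other primes. To keep track of this, put
\begin{align*}
Z_2&=C_2&&\text{if }e_2=3\text{ and }1\leq k_2\leq3,\\
Z_{13}&=V[\psi_{13}|Q]\cap B_{13}^\perp&&\text{if }e_{13}=12\text{ and }k_{13}=1,
\end{align*}
and $Z_p=0$ in all other cases. Let $Z=Z_2\oplus Z_{13}$. Then $C_p\cap Z=0$ for $p\geq5$. For a sum $B$ of blocks, the number $z(B)=\dim(B\cap Z)$ is even, and we set $\delta(B)=\dim B-\frac12z(B)$. We shall prove
\begin{equation}\label{eq:local}
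\delta(B_p)+\tfrac12\dim Z_p\geq w_p\quad(p\text{ odd}),\qquad\quad\delta(R)+\tfrac12\dim Z_2\geq w_2.
\end{equation}
The left hand sides add up to 20, so this gives (\ref{eq:w}).

We will apply Lemma~\ref{Lem:cyclic} to $M=(S^\vee\otimes\Z_p)\cap C_p$ and to lifts $g$ of elements
\[
u(a)=\frac{1+a\sqrt{d'}}{1-a\sqrt{d'}}\in\UU_p,\qquad u(a)-1=\frac{2a\sqrt{d'}}{1-a\sqrt{d'}}.
\]

\emph{Step 1: $\dim C_p\geq w_p$ in the cases (W2)--(W4).} This is clear for $k=0$. Let $k\geq1$ and $N=M$.

In case (W2), take $u=u(1)$. Up to a unit, $\Phi_p(u)$ equals $p+\binom p3d'+\dots+d'^{(p-1)/2}$, which has valuation one. Hence $u^p\in1+p\OO_p$, and Lemma~\ref{Lem:cyclic}~(i) applies with $j=k$.

In case (W4), take $u=u(p)$ and apply part (ii) with $j=k-1$.

In case (W3), the same works for $k=1$ with $g=1$. For $k\geq3$ we apply part (ii) to $u(3)^3\in\Gamma$, with $j=k-2$. For $k=2$, the group $\Gamma$ contains $u=\zeta u(3)$ for some third root of unity $\zeta\in\UU_3$. Both $u-1$ and $\Phi_3(u)$ have valuation less than $v(\sqrt d)=5/2$. Hence $\dim(g-1)C_3\geq2$ and $\dim C_3\geq3$.

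\emph{Step 2: primes $p\geq5$.} We have $\delta(B_p)\geq\dim C_p+\frac12z(B_p)$. In case (W1), $\dim C_p\geq\varphi(e_p)$. So (\ref{eq:local}) can only fail in case (W1) with $\epsilon=1$, $\dim B_p=\varphi(e_p)$ and $Z_p=0$.

If $e_p=2\ell^a$, an element of $G_\ell$ then has characteristic polynomial $\Phi_{\ell^a}$ on $B_p$. By (\ref{eq:det}), $\det B_p$ has odd valuation at $\ell$. But $B_p$ is unimodular at $\ell$.

If $(p,e_p)=(13,12)$, then $B_{13}=V[\psi_{13}|Q]$. By Lemma~\ref{Lem:split} for $P$ and $Q$, the lattice $S\cap B_{13}$ has discriminant group $A_{13}$, a hyperbolic plane. It is negative-definite, being orthogonal to the $G$-stable ample line. So it has an even unimodular definite overlattice of rank four, which is impossible.

\emph{Step 3: $p=3$.} The case $k=0$ is clear. Otherwise the element $g$ from Step~1 acts trivially on $Z$, so
\[
\dim B_3\geq\dim(g-1)C_3+z(B_3).
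\]
Together with Step~1, this gives (\ref{eq:local}) unless we used Lemma~\ref{Lem:cyclic}~(ii), $z(B_3)=2$ and $\dim B_3=w_3$. In that case $M^g$ spans the plane $B_3\cap Z$, and its image in $A_3$ has order at least 9. However, a lift of an element of order three in $\UU_2$ or $\UU_{13}$ has characteristic polynomial $\Phi_3$ on this plane and acts trivially on $A_3$. So the image has order at most $\Phi_3(1)=3$, a contradiction.

\emph{Step 4: $p=2$.} We may assume that $d$ is even. Lifts in $P$ of elements of $\UU_2$ act trivially on $R^\perp$. Let $g_1$ lift $-1\in\UU_2$. Then $N=M\cap R$ contains $(g_1-1)M$, so it satisfies the hypotheses of Lemma~\ref{Lem:cyclic}. We obtain the following bounds.
\begin{itemize}
\item If $k\geq2$, then $\rk N\geq2^{k-1}$. Here we apply (ii) to a lift $g_2$ of $u(2)$, with $j=k-2$. Note that $u(2)\in\Gamma$, since it is a square in $\UU_2$ if $d'=-4$.
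\item If $d'$ is even, $\UU_2\subset\Gamma$ and $k\geq1$, then $\rk N\geq2^k$, by (ii) for $u(1)$.
\item If $32\mid d'$, then $u(1/4)\in\UU_2$, and (i) gives $\rk N\geq2^{k+1}$.
\item If $d'$ is even, $d'\not\equiv4$ mod 16 and $\UU_2\subset\Gamma$, then $N\neq0$. Indeed $-1$ (if $8\mid d'$) or $u(1/2)$ (otherwise) acts non-trivially on $A_2$.
\end{itemize}
If $Z_2=0$, then $C_2\cap Z=0$, so $\delta(R)\geq\rk N\geq w_2$.

Now let $Z_2\neq0$, so that $e_2=3$ and $k=1,2,3$. Then $\dim Z_2\geq2,2,4$ respectively. A block $B\subset R$ which meets $C_2$ has dimension at least three by (\ref{eq:det}), as it is unimodular at 3. Hence $\delta(B)\geq2$. It remains to show that there are at least $k-1$ such blocks.

Only $k=3$ needs an argument. Suppose that $R\cap C_2$ lies in one block. The image $\bar P$ of $P$ in $GL(R\cap C_2)$ then has cyclic centre, whose involution is $-1$. The elements $g_1,g_2$ are trivial on $R^\perp$ and act on $A_2=\OO/8\OO$ as $-1$ and $5$. So $\bar P$ is not cyclic, and hence not abelian. Its commutator subgroup meets the centre, so some $h\in[P,P]$ acts as $-1$ on $R\cap C_2$. Then $(h+1)(g_1-1)$ vanishes on $C_2$, but acts as $-4\neq0$ on $A_2$. This contradiction completes the proof of (\ref{eq:local}).

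Finally let $d'=-3$ and $\Gamma$ be mixed. We put $Z=0$. Step~1 remains valid; for $p=3$ we lift any pro-3 element of $\Gamma$ with 3-component $u$. Step~2 is only affected at $p=13$, where it still gives $\dim B_{13}\geq4$. Step~4 gives $\dim R\geq w_2$ for $k\geq2$. \qed

\section{Solutions of the weight inequality}
\label{s:enum}

\begin{Proposition}\label{Prop:list}
Let $X$ violate the upper bound in Theorem~\ref{thm}~(i) or in Theorem~\ref{thm:2}. Then one of the following holds, where $s$ denotes the special prime:
\begin{enumerate}[(A)]
\item $d'=-3$ and $m=2\cdot3\cdot11\cdot13\,qr$ with $q\in\{5,7\}$, $r\in\{23,29,31\}$, $s\in\{13,r\}$; or $(d',m)=(-75,30030)$.
\item $d'=-3$ and $(m,s)=(120120,13)$, $(115115,23)$, $(125580,23)$; or $(d',m)=(-427,10230)$, $(-3315,4620)$.
\item $d'=-3$ and $(m,s)=(133980,29)$, $(143220,31)$; or $(d',m)=(-3315,4092)$.
\end{enumerate}
In all cases $e_2=3$. In (B) and (C), equality holds in (\ref{eq:w}).
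\end{Proposition}

\emph{Proof:} First let $d'\neq-3,-4$, so that $\Gamma=\UU$. We bring (\ref{eq:w}) into a uniform shape. Starting from 20, subtract the number of primes $p\mid d'$ of type (W2) and the value of $w_2$ for $k=0$. Add one for each of the primes $5,7$ which splits, and add two if 2 splits. Call the result $b$. Then (\ref{eq:w}) implies
\begin{equation}\label{eq:x}
\sum\nolimits_{p^k\|m}x(p^k)\leq b
\end{equation}
with the following costs:
\[
\begin{array}{c|ccccc|ccc|cc}
p^k&2&4&8&16&32&3&9&27&25&49\\\hline
x&1&3&6&8&16&2&6&18&10&14
\end{array}
\]
\[
\begin{array}{c|cccccccc}
p&5&7&11&13&17,19&23,29,31&37,41,43&47,\dots,67\\\hline
x&3&4&4&5&7&8&12&16
\end{array}
\]
All other prime powers have weight above 20. Some costs may be raised. We can take $x(p)=p-1$ if $p\in\{5,7,11\}$ divides $d'$, $x(11)=5$ if 11 splits, and $x(13)=7$ if 13 does not split. If $32\mid d'$, we can take $x(2^k)=2^{k+1}-2$; a star marks the lines where we do so.

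The next table contains the 99 known discriminants other than $-3,-4$. Each line gives valid costs of $5,7,11,13$, an upper bound for $b$, and the largest solution $m$ of (\ref{eq:x}).

{\small
\[
\begin{array}{|c|l|r|l|}
\hline
\text{costs}&b&m\leq&|d'|\\\hline\hline
3,4,4,7&21&6\cdot7315&7,19\\
&20&2\cdot11935&11,15,24\\
&19&2\cdot7315&8,20,28,52,67,84,91,96,99,115,163,187\\
&18&6\cdot1705&32,60,72,112,123,132,148,180,195,\\
&&&228,232,267,372,403,408,\mathbf{427}\\
&17&6\cdot1045&240,280,288,312,340,448,483,520,\\
&&&708,715,760,840,928,1012,1092\\
&17^*&3\cdot1705&1632\\
&16&12\cdot385&960,1120,1248,1320,1428,1540,1995\\
&16^*&3\cdot1045&2080,3040,3360\\
&15&6\cdot385&5280,5460\\\hline
4,4,4,7&18&6\cdot1463&435,\mathbf{795}\\
&17&2\cdot2387&1155,1380,1435,\mathbf{3315}\\\hline
3,4,10,7&17&6\cdot665&1848\\
&16&2\cdot1085&3003,7392\\\hline
3,4,4,5&21&12\cdot5005&12\\
&20&6\cdot5005&16,27,36,40,43,48,\mathbf{75}\\
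&19^*&3\cdot5005&64,192\\
&18&3\cdot5005&35,88,100,120,160,168\\
&16&6\cdot1001&420,672\\\hline
3,4,5,5&19&3\cdot5005&51\\\hline
3,6,4,5&19&6\cdot2717&147\\
&17&12\cdot715&532\\\hline
4,4,4,5&18&12\cdot1001&235\\
&17&6\cdot1001&315,480,555,595,660\\\hline
3,4,10,5&17&12\cdot455&352,627\\\hline
\end{array}
\]}

The maxima are found by splitting off the part of $m$ prime to 6. The successive records among the numbers $2^i3^j$ are
\[
1,2,3,6,12,18,24,36,48,72,144\quad\text{at costs}\quad0,1,2,3,5,7,8,9,10,12,14.
\]
For the first set of costs, for instance, the records prime to 6 are $5$, $11$, $55$, $77$, $95$, $385$, $1045$, $1705$, $2387$, $7315$, $11935$, $17765$ at costs $3$, $4$, $7$, $8$, $10$, $11$, $14$, $15$, $16$, $18$, $19$, $21$.

Throughout the table $m\leq60060$. Moreover $m^2|d'|\leq3\cdot120120^2$ except possibly for the bold entries. For these, the solutions of (\ref{eq:x}) which exceed the bound are as follows.
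\begin{itemize}
\item $|d'|=75$: $m=24310,27170,30030$. The first two violate (\ref{eq:w}).
\item $|d'|=427$: $m=10230$.
\item $|d'|=795$: $m=7854,8778$. Both violate (\ref{eq:w}), as 17 splits and 19 is inert.
\item $|d'|=3315$: $m=3828,3927,4092,4389,4466,4620,4774$. Here 3 and 17 divide $d'$, 19 is inert and 29 splits. So only 4092 and 4620 satisfy (\ref{eq:w}).
\end{itemize}

If $d'$ is not among the known discriminants, then $|d'|>7392$. As $Cl(d')$ is two-torsion, a split prime satisfies $4p^2=x^2+|d'|y^2$ with $y\neq0$. Hence no $p\leq13$ splits, and the second line of the table gives $m\leq23870$.

Let $d'=-4$. For $k=1$, the non-special primes $5,7,11,13$ have weights $2,4,4,5$. The primes $17,19,23$ have weight 8, and larger ones at least 12. We distinguish whether $m$ has an odd special prime factor $s$, and list its weight for $k_s=1$. Maximising as above, we get
\[
\begin{array}{c|ccccccc}
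s&\text{none}&3,5&11,13&19&29,37&59,61&\text{other}\\\hline
w_s&&2&3&5&7&8&\geq11\\
m\leq&60060&30030&60060&81510&52910&46970&9130
\end{array}
\]
So both bounds hold.

Let $d'=-3$. Then $m\leq114114$ implies both bounds. For $k=1$, the non-special primes $5,7,11,13$ have weights $3,3,4,5$, and larger primes have weight at least $x(p)$. Note that $w_3\geq1$ even if $3\nmid m$. If $\Gamma$ is mixed, the largest solution of (\ref{eq:w}) is $m=114114$. This also covers $\Gamma=\UU$ and special primes not dividing $d$, where the weights are no smaller. Otherwise we find
\[
\begin{array}{c|ccccc}
s&2&3&5,7&11&13\\\hline
w_s&&&2&2&2\\
m\leq&71610&90090&71610&114114&186186\\\hline\hline
s&23&29,31&41,43&47,59,61&\geq67\\\hline
w_s&4&5&7&8&\geq11\\
m\leq&138138&186186&99330&70455&15477
\end{array}
\]
The solutions with $m>114114$ have the following cofactors $m/s$:
\begin{align*}
s=13:&\quad24\cdot385,\quad6\cdot55\cdot\{29,31\},\quad6\cdot77\cdot\{23,29,31\},\\
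s=23:&\quad12\cdot455,\quad6\cdot1001,\quad5005,\\
s=29,31:&\quad12\cdot385,\quad6\cdot715,\quad6\cdot1001.
\end{align*}
All of them appear in (A)--(C). \qed

\section{The borderline cases}
\label{s:border}

We keep the notation from the proof of Proposition~\ref{Prop:w}.

\begin{Lemma}\label{Lem:A}
Case (A) does not occur.
\end{Lemma}

\emph{Proof:} Let $V'$ be the sum of the irreducible $\Q[G]$-submodules of $V$ of dimension greater than one. Since $G$ preserves a line, $\dim V'\leq19$.

The space $V'$ contains $Z$, and it contains $C_p$ for $p\geq5$ with $e_p>2$. If an odd prime $p$ divides both $m$ and $d'$, then $u(1)\in\UU_p$ acts non-trivially on $A_p$. For a lift $g$, the subspace $(g-1)C_p\subset V'$ has dimension at least $p-1$ and is orthogonal to $Z$.

If $e_{13}=12$, then $B_{13}+Z\subset V'$ has dimension at least 8. Indeed, a non-zero $B_{13}\cap Z_2$ has dimension at least four and is orthogonal to $C_{13}$. Otherwise $\dim B_{13}+\dim Z_{13}\geq6$ by (\ref{eq:local}), as $\dim B_{13}$ is even.

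We add up these contributions, starting with $Z$ or $B_{13}+Z$ and continuing with the other odd primes in increasing order:
\begin{align*}
s=13:&\quad2+2+2+4+2+8=20,\\
s=r:&\quad8+2+2+4+4=20,\\
d'=-75:&\quad8+2+4+2+4=20.
\end{align*}
Each sum contradicts $\dim V'\leq19$. \qed

In the cases (B) and (C), all inequalities (\ref{eq:local}) are equalities. By their proof, $\dim Z_{13}\leq2$, and $\dim Z_2=0,2,2,4$ for $k_2=0,1,2,3$. Moreover $R$ consists of exactly $\max(k_2-1,0)$ blocks, each meeting $Z_2$ in a plane. So every block meets $Z_2$ and $Z_{13}$ in at most a plane. On such a plane, $P$ commutes with a rotation of order three. Hence $P$ acts by a sign on every block which meets $Z$. Since $e_2=3$, Lemma~\ref{Lem:split} shows that
\[
L=(S\otimes\Z_2)^Q
\]
is an even unimodular lattice. The next proof uses a local form of an obstruction of Gross and McMullen \cite{GM}.

\begin{Lemma}\label{Lem:B}
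Case (B) does not occur.
\end{Lemma}

\emph{Proof:} In each case there is a prime $p\mid m$ with $e_p\in\{4,8\}$, namely $p=s$ for $d'=-3$, $p=3$ for $d'=-427$, and $p=7$ for $d'=-3315$. As $P$ does not act on $B_p$ by a sign, $B_p\cap Z=0$. Thus $\dim B_p=\varphi(e_p)$, and $Q$ acts trivially on $B_p$.

Let $g\in P$ lift an element of order $e_p$ in $\UU_p$. It has characteristic polynomial $\Phi_{e_p}$ on $B_p$ and is trivial on the other $B_q$. The lifts $g_1,g_2$ from Step~4 realise all choices of signs on the blocks of $R$. After multiplying $g$ by them if necessary, $g$ is trivial on $B_p^\perp$.

Let $N=L\cap B_p$. Since $L$ is unimodular, $g$ acts trivially on $N^\vee/N$. So the order of this group divides $\Phi_{e_p}(1)=2$. By (\ref{eq:det}) it is a square, so $N$ is unimodular. Choose $x\in N\setminus(1-g)N$ and put $y=(1-g)^{-1}x\notin N$. Then $y$ pairs integrally with $(1-g)N$, and $y.x=x^2/2\in\Z_2$. Since $x$ and $(1-g)N$ generate $N$, we get $y\in N^\vee=N$, a contradiction. \qed

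\begin{Lemma}\label{Lem:C}
Case (C) does not occur.
\end{Lemma}

\emph{Proof:} Here $k_2=2$, the space $Z=C_2$ is a plane in $R$, $\dim R=3$, and $\dim B_p=w_p$ for all odd $p$. The sign by which $P$ acts on $R$ is the one by which it acts on $A_2=\OO/4\OO$. So the lifts of the elements $-1\in\UU_p$ change the sign on each block separately. If a block meets $V^Q$ in a line, the reflection in this line thus preserves $L$. As $L$ is even unimodular, a primitive vector of $S$ on the line has square $2$ mod $4$.

We first consider the line $R^Q$. The lattice $S\cap C_2$ is even and negative-definite, with an isometry of order three. Away from 3, its discriminant group is $A_2$. Hence it is $\Lambda(-4\cdot3^i)$ for some $i$. The block $R$ is unimodular at all odd primes, so over $\Q$
\begin{equation}\label{eq:R}
R\cong\langle-2a,-6a,\pm6\rangle\qquad\text{with }a=4.
\end{equation}
Unimodularity at 3 requires the residue form $\langle-2a,\pm2\rangle$ to be isotropic over $\F_3$. Since $a\equiv1$ mod 3, the sign is positive. So $R^Q\cong\langle6\rangle$.

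Let $d'=-3$. Then $B_7$ is the sum of the plane $C_7$ and a line. The character $\psi_7|G_3$ occurs in no other block. For $B_3$, this holds because a lift of $u(1)\in\UU_3$ has no invariants on this plane. For the other blocks it is clear from their dimensions. By Lemma~\ref{Lem:split}, $S\cap C_7\cong\Lambda(-7\cdot3^i)$. Thus (\ref{eq:R}) holds for $B_7$ with $a=7$, and $B_7^Q$ is positive as well. This contradicts the signature of $V$.

Let $d'=-3315$. Then $V^Q$ is the sum of the lines $R^Q,B_5,B_{13},B_{17}$. The last three are negative. Up to odd square factors, primitive vectors on the four lines therefore have squares $6,-10,-26,-34$. They span a sublattice of index four in $L$, and the quotient is represented by half-sums of these vectors. All four squares are $6$ mod $8$, so the only non-zero half-sum of even square involves all four vectors. Hence the index is at most two, a contradiction. \qed

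Together with Proposition~\ref{Prop:list} and Examples~\ref{Ex:m} and~\ref{Ex:d}, these lemmas prove Theorem~\ref{thm}~(i) and Theorem~\ref{thm:2}.

\section{Prime divisors of the degree of primitivity}
\label{s:primes}

\emph{Proof of Theorem~\ref{thm}~(ii):} Let $X$ be defined over $\Q$, and let $p>61$ divide $m$. By (W2), $p\nmid d'$. The space $C_p$ contains no $G$-stable line, so $\varphi(e_p)\leq19$. Hence $e_p\leq60$, and $p$ is special. By (\ref{eq:e}), there are two possibilities:
\begin{align*}
d'=-3:&\quad p=3e_p\pm1,\quad e_p\in\{22,26,28,32,34,38,40\},\\
d'=-4:&\quad p=2e_p\pm1,\quad e_p\in\{34,38,42,54\}.
\end{align*}
This leaves $p=67,79,83,97,101,103,107,109,113$, as claimed.

Conversely, Examples~\ref{Ex:m} and~\ref{Ex:d} cover $p\leq13$ and $p=19$. For the other primes we take $m=p$ and use the lattice $M_p$ and the numbers $e,\ell$ from Lemma~\ref{Lem:M}.

First let $p\neq107,109$ and $T=\Lambda(p)$. For $p=17,37,53$ we have $e=n_p$ and take $\UU'=\ker\psi_3\cap\ker\psi_2$. Otherwise $e=n_p/3$ is prime to 3, and we take $\UU'=\ker\psi_3\cap\ker\psi_p^e$. For suitable $c$, the group $\Delta'$ acts on $A_p$ through $D_e$, and hence on $M_p$. It acts by signs on $\Z/\ell$ and on $A_3=\Z/3$. There are three cases.

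If $e$ is a power of two, we add to $M_p$ the one of $\langle\pm3\rangle$ with the correct discriminant form. We fill up with copies of $\langle\pm1\rangle$ to signature $(1,18)$ and apply Lemma~\ref{Lem:odd}.

Suppose that $M_p$ is even of rank at most 16. Consider the form on $\Z/\ell\oplus A_3$ which is opposite to those of $M_p$ and $T$. By Milgram's formula for $M_p$ and $T$, its signature is $\rk M_p-18$ mod 8. Its length is less than $18-\rk M_p$. By \cite[Corollary~1.10.2]{N}, it is therefore the discriminant form of an even negative-definite lattice $N'$ of rank $18-\rk M_p$. Let $N=U\oplus N'$, and choose $y\in N'$ such that $y/3$ generates $A_3$. Then $y^2\equiv\pm6$ mod 18. Adding a suitable vector of $3U$ gives $r\in N$ with $r^2=\pm6$. The reflection in $r$ and $-1$ generate a group of order four which realises all signs on $\Z/\ell\oplus A_3$. So $M_p$ and $N$ glue equivariantly along $\Z/\ell$, and Proposition~\ref{Prop:descent} applies.

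If $M_p$ has rank 18, then $\ell=3$ or $19$. Let $N$ be the even overlattice of index two of $\langle2\ell\rangle\oplus\langle-6\rangle$. It admits both sign changes. As $\ell\equiv3$ mod 4, one of $N$ and $N(-1)$ glues to $M_p$ along $\Z/\ell$. Milgram's formula forces the remaining form on $\Z/3$ to be the correct one, and Proposition~\ref{Prop:descent} applies again.

Finally let $p=107,109$ and $T=\langle2p\rangle^2$. Here $n_p=108$, and $\UU'=\ker\psi_p^{27}$ is a complement of $\mu$. As before, $\Delta'$ acts on $M_p$ for suitable $c$. Let $N=\langle2\rangle\oplus\langle-6\rangle$, with discriminant group $(\Z/2)^2\oplus\Z/3$. The reflection in the sum of the basis vectors interchanges the two factors $\Z/2$ and fixes $\Z/3$. Together with $-1$, it generates a group of order four which maps isomorphically onto the orthogonal group of the discriminant form. One of $N$ and $N(-1)$ glues to $M_p$ along $\Z/3$, and Milgram's formula identifies the remaining 2-part with that of $T(-1)$. Proposition~\ref{Prop:descent} gives a model over $\Q$. \qed

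\begin{Remark}
The upper bounds only use the action of $\Gal(\bar\Q/K)$. They therefore hold for all singular K3 surfaces with a model over their CM-field. We have not determined the complete list of singular K3 surfaces over $\Q$: as section~\ref{s:border} shows, the weight inequality is not sufficient for a model to exist.
\end{Remark}

\end{document}
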